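\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LR}[1]{\langle #1 \rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\km}{k_{\max}}

\title[A short proof for fifth order KdV type equations]
{A short proof of unconditional well-posedness for periodic fifth order
KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

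\begin{abstract}
Kato and Tsugawa proved that the fifth order KdV type equations are
unconditionally locally well-posed in $H^s(\T)$ for every $s\ge1$.
We give a short and self-contained proof of their theorem, including the
endpoint and data of arbitrary mean. An explicit polynomial change of the
unknown makes the worst derivative losses cancel in a telescoping sum.
One trilinear estimate and one contraction argument then finish the proof.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{align}
&\p_t u+\p_x^5u+\al\p_x(\p_xu)^2+\be\p_x(u\p_x^2u)+10\ga\p_x(u^3)=0,
\label{eq}\\
&u(0,x)=\vp(x) \label{ini}
\end{align}
for real-valued $u$, with $x\in\T=\R/2\pi\Z$ and arbitrary real constants
$\al,\be,\ga$. The nonlinearity contains three derivatives, and the linear
flow on $\T$ regains none. The completely integrable case was treated by
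Kappeler-Molnar \cite{KM}. For $\al=\be/2$, see Kwak \cite{Kwa} and Kato
\cite{TKK}. For general coefficients, Tsugawa \cite{T} proved
well-posedness at high regularity, and McConnell \cite{Mc} proved
unconditional well-posedness for $s>1$. With uniqueness in an auxiliary
space, well-posedness was shown for $s>35/64$ in \cite{Mc} and for $s>1/2$ by
Shin \cite[Appendix B]{Shin}. Our purpose is to give a simpler proof of the
following theorem of Kato-Tsugawa \cite[Theorem 1.1]{KT}.

\begin{thm}\label{thm_main}
Let $s\ge1$ and $\rho\ge1$. There is $T=T(\rho)>0$ such that
\eqref{eq}--\eqref{ini} has exactly one solution $u\in C([-T,T]:H^s(\T))$
whenever $\|\vp\|_{H^s}\le\rho$. The map $\vp\mapsto u$ is continuous from
this ball of $H^s(\T)$ to $C([-T,T]:H^s(\T))$.
\end{thm}

\begin{rem}
Solutions are understood in the sense of distributions. By
Lemma~\ref{lem_prod}, the nonlinear terms belong to $C([-T,T]:H^{s-3}(\T))$,
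so each Fourier coefficient of a solution is $C^1$ in time. Uniqueness will
be shown on time intervals of any length.
\end{rem}

We now describe the proof. The mean $\mu$ of a solution is conserved. After
subtracting it and translating in $x$ (see Section~\ref{sec_proof}), we are
led to the equation
\begin{equation}\label{red}
Du=N(u),\qquad u(0)=\psi
\end{equation}
for a function of mean zero, where
\begin{align*}
&D:=\p_t+A,\qquad A:=\p_x^5+\be\mu\p_x^3,\qquad N(u):=-\p_x(Q+R),\\
&Q:=\al u_x^2+\be uu_{xx},\qquad
R:=10\ga u^3+30\ga\mu u^2-\ka\|u\|_{L^2}^2u
\end{align*}
and $\ka:=30\ga-\be^2/5$. With $a:=\al-\be/2$, $c:=\be/5$ and
$q:=uu_{xx}+\frac12u_x^2$, we have
\begin{equation}\label{Q}
Q=5cq+au_x^2=\frac\be2\p_x^2(u^2)+(\al-\be)u_x^2 .
\end{equation}

The usual way to recover derivatives is the normal form reduction of Shatah
\cite{Sh}, in the form of differentiation by parts introduced by
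Babin-Ilyin-Titi \cite{BIT}. In both \cite{KT} and \cite{Mc}, unconditional
uniqueness comes from three successive reductions. Each one divides the
multipliers by a phase function. One must then find cancellations among the
resulting rational functions and study the quartic phase, for which no
factorization is available. In \cite{KT} this involves more than forty
multipliers, with up to six variables.

Our main observation is that the most singular term, $-5c\p_xq$, can be
removed without dividing by any phase. Let $U$ be the primitive of $u$ with
mean zero, and put
\begin{equation}\label{Fn}
p_n:=U^n/n!,\qquad F_n(u):=\p_x^{2-n}p_n .
\end{equation}
For a solution of \eqref{red}, the chain rule gives
\[
D\big(c^{n-1}F_n(u)\big)
=5c^{n-1}\p_x^{3-n}(p_{n-2}q)-5c^{n}\p_x^{2-n}(p_{n-1}q)+\cdots .
\]
Hence the terms containing $q$ telescope in the equation for
$u+cF_2+c^2F_3+c^3F_4$, and the last one, $-5c^4\p_x^{-2}(p_3q)$, lies in
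$H^s$. A bilinear correction removes $a\p_x(u_x^2)$. Every remaining term
that loses derivatives is trilinear in $(f,u,u)$, where $f$ is $1$, $u$ or
$U^2$. All we use about these functions is that $f\in H^s$ and
$Df\in H^{s-3}$. A single estimate (Proposition~\ref{prop_main}) therefore
covers all these terms, and no quartic phase occurs.

The second simplification concerns existence. In \cite{KT}, solutions are
obtained as limits of the smooth solutions of \cite{T}, because a solution
of the normal form equation is not known there to solve the original one.
We derive the normal form identity for functions that need not be solutions
and keep the error $Du-N(u)$ in it. At a fixed point, this error solves a
homogeneous linear equation whose only solution is zero. Thus no theory of
smooth solutions is needed. Beyond standard facts on Sobolev spaces, we use
only Hilbert's inequality and the contraction principle.

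Several ingredients are borrowed. The translation leading to \eqref{red},
including the value of $\ka$, is that of \cite{KT}; see also \cite{Mc} and,
for the origin of the device, Bourgain \cite{Bo}. The quadratic part of our
change of unknown is the first normal form correction of \cite{KT,Mc} for
$\mu=0$, and the cancellation for $G_4$ in Section~\ref{sec_canc}
corresponds to \cite[Proposition 4.3]{KT}. The correction $U^2$ for the KdV
equation and the use of a high frequency cutoff to gain smallness go back to
\cite{BIT}. Chapouto-Correia-Ramos \cite{CCR} recently built a gauge
transform for the KdV equation on $\R$ from the same quadratic multiplier.
The $k$-th Fourier coefficient of $\sum_n c^nF_n$ is formally that of
$-k^2e^{cU/(ik)}$, so our correction is a truncated relative of Tao's gauge
transform \cite{Tao} for the Benjamin-Ono equation. Measuring $u$ together
with $Du$ in a weaker norm is in the spirit of Molinet-Vento \cite{MV}.

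We close the introduction with our conventions. We fix $s\ge1$ and
$\rho\ge1$, and assume $|\mu|\le\rho$ and $0<T\le1$. Constants $C$ and those
implicit in $\lesssim$ may depend on $s,\al,\be,\ga,\rho$, but never on
$\mu$, $T$ or a frequency cutoff. We set $\LR{k}:=(1+k^2)^{1/2}$ and
$\|f\|_{L^\infty_TH^r}:=\sup_{|t|\le T}\|f(t)\|_{H^r}$.

\section{notations and preliminary lemmas}

The measure on $\T$ is normalized, so that
$\|f\|_{H^r}=\|\LR{k}^r\widehat f(k)\|_{l^2}$. Let $H^r_0$ be the space of
real-valued elements of $H^r=H^r(\T)$ with mean zero. The operator
$\p_x^{-1}$ has the symbol $(ik)^{-1}$ for $k\ne0$ and $0$ for $k=0$; thus
$U=\p_x^{-1}u$. The projections onto $|k|\le L$ and $|k|>L$ are $P_{\le L}$
and $P_{>L}$. A multiplier $m$ on $\Z^n$ defines the operator
\[
\La(m;f_1,\dots,f_n):=\sum_{k_1,\dots,k_n}e^{ikx}\,m(k_1,\dots,k_n)
\prod_{l=1}^n\widehat f_l(k_l).
\]
Here and below, $k=k_0:=k_1+\dots+k_n$, $k_{i,j}:=k_i+k_j$ and
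$\km:=\max_{1\le l\le n}|k_l|$.

\begin{lem}\label{lem_prod}
If $|m|\le1$, $r\in\{s,s-2\}$ and $1\le j\le n$, then
\[
\|\La(m;f_1,\dots,f_n)\|_{H^r}\le C_n\|f_j\|_{H^r}\prod_{l\ne j}\|f_l\|_{H^s}.
\]
\end{lem}

\begin{proof}
Replacing $\widehat f_l$ by $|\widehat f_l|$, we may assume $m=1$. Since
$H^s$ is an algebra, multiplication by an element of $H^s$ is bounded on
$H^s$. It is then bounded on $H^{-s}$ by duality, and on $H^r$ for
$|r|\le s$ by interpolation. Finally, $|s-2|\le s$ because $s\ge1$.
\end{proof}

A \emph{polynomial map} between Banach spaces is a finite sum of maps
$u\mapsto M(u,\dots,u)$, where $M$ is bounded and $n$-linear for some
$n\ge1$. Such a map vanishes at $0$ and is Lipschitz on bounded sets. The
bounds for all polynomial maps below are uniform in $\mu$ and $T$. By
Lemma~\ref{lem_prod}, $uu_{xx}$ and $u_x^2=\frac12\p_x^2(u^2)-uu_{xx}$ are
polynomial maps $H^s_0\to H^{s-2}$. Hence so are $q$ and $Q$, and
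$N:H^s_0\to H^{s-3}_0$ is a polynomial map. By density, it is enough to
verify identities between polynomial maps on trigonometric polynomials.

Let $B(f,g):=\La(b;f,g)$, where $b(0,0):=0$ and otherwise
\begin{equation}\label{b}
b(k_1,k_2):=\frac1{k_1^2+k_1k_2+k_2^2}=\frac2{k^2+k_1^2+k_2^2}
\lesssim\frac1{\LR{k}\LR{k_2}} .
\end{equation}
Lemma~\ref{lem_prod} gives
\begin{equation}\label{B}
\|B(f,g)\|_{H^{r+1}}\lesssim\|f\|_{H^s}\|g\|_{H^{r-1}},
\qquad r\in\{s,s-2\}.
\end{equation}

\begin{defn}
Let $Z$ be the space of $f\in C([-T,T]:H^s)$ such that
$Df\in C([-T,T]:H^{s-3})$, with the norm
\[
\|f\|_Z:=\|f\|_{L^\infty_TH^s}+\|Df\|_{L^\infty_TH^{s-3}} .
\]
The subspace of functions with values in $H^s_0$ is denoted by $Z_0$.
\end{defn}

The group $S_\mu(t):=e^{-tA}$ is unitary on each $H^r$. The map
$f\mapsto S_\mu(-t)f$ turns $D$ into $\p_t$ and identifies $Z$ with
\[
Y:=C([-T,T]:H^s)\cap C^1([-T,T]:H^{s-3}).
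\]
In particular, $Z$ is complete, and $P_{\le J}f\to f$ in $Z$ as
$J\to\infty$. The Duhamel integral
$I[h](t):=\int_0^tS_\mu(t-t')h(t')\,dt'$ satisfies
\begin{equation}\label{duh}
DI[h]=h,\qquad I[Df]=f-S_\mu(t)f(0).
\end{equation}

On $\Z^3$ we use the functions
\[
\Pi:=k_{1,2}k_{2,3}k_{1,3},\qquad
\Phi:=k^5-\sum_{l=1}^3k_l^5-\be\mu\Big(k^3-\sum_{l=1}^3k_l^3\Big).
\]
Note that $\Pi=0$ if and only if $(k_1,k_2,k_3)$ is a permutation of
$(k,j,-j)$ for some $j\in\Z$.

\begin{lem}\label{lem_phase}
If $\km^2\ge2|\be\mu|$, then $|\Phi|\ge|\Pi|\km^2$.
\end{lem}

\begin{proof}
This follows from the well-known factorization
$\Phi=\Pi\big\{\frac52(k^2+k_1^2+k_2^2+k_3^2)-3\be\mu\big\}$.
\end{proof}

\section{the normal form reduction}

With $F_n$ as in \eqref{Fn}, we define the correction
\[
F(u):=cF_2(u)+c^2F_3(u)+c^3F_4(u)-\frac a5B(u,u).
\]
This section computes $D(u+F(u))$. The function $u$ is not assumed to solve
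any equation.

\begin{prop}\label{prop_NF}
\textup{(i)} $F:H^s_0\to H^{s+1}$ is a polynomial map. For $r\in\{s,s-2\}$,
its derivative $u\mapsto F'(u)$ is a polynomial map from $H^s_0$ to the space
of bounded operators $H^{r-1}_0\to H^r$.

\textup{(ii)} $u\mapsto U^2$ is a polynomial map $Z_0\to Z$.

\textup{(iii)} There is a polynomial map $G:H^s_0\to H^{s-3}$ such that
\begin{equation}\label{NF}
D\big(u+F(u)\big)=G(u)+\big(1+F'(u)\big)\big(Du-N(u)\big)
\end{equation}
for all $u\in Z_0$. It has the form $G=G_0+G_1+G_2+G_3+G_4$, where
$G_0:H^s_0\to H^s$ is a polynomial map and
\begin{align*}
G_1&:=\mu\,\p_x\Big\{\Big(\frac{3\be^2}{10}-30\ga\Big)u^2
      -3ac\,B(u_x,u_x)\Big\},\\
G_2&:=-\frac\ka3\,\p_x\big(u^3-3\|u\|_{L^2}^2u\big),\\
G_3&:=\frac{c^2}2\,\p_x^{-1}\big((5u-aU^2)u_x^2\big)
      +\frac{2a(\al-\be)}5B\big(u,\p_x(u_x^2)\big),\\
G_4&:=ac\,\big\{B\big(u,\p_x^3(u^2)\big)-Uu_x^2\big\}.
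\end{align*}
\end{prop}

The proof rests on the following form of the chain rule, in which $p_0=1$
and $p_n:=0$ for $n<0$.

\begin{lem}\label{lem_chain}
For smooth $u\in H^s_0$ and $n=2,3,4$, we have
\begin{equation}\label{chain}
\begin{split}
Ap_n-p_{n-1}AU
={}&5\p_x(p_{n-2}q)+\frac53\p_x^2(p_{n-3}u^3)+\frac52p_{n-3}uu_x^2\\
&-\frac5{12}\p_x(p_{n-4}u^4)
+\frac{\be\mu}2\big\{3\p_x(p_{n-2}u^2)-p_{n-3}u^3\big\}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Repeated use of $\p_xp_j=p_{j-1}u$, together with $p_{n-5}=0$, gives
\begin{align*}
\p_x^5p_n-p_{n-1}\p_x^5U
&=5p_{n-2}q_x+p_{n-3}(10u^2u_{xx}+15uu_x^2)+10p_{n-4}u^3u_x,\\
5\p_x(p_{n-2}q)
&=5p_{n-2}q_x+p_{n-3}\big(5u^2u_{xx}+\tfrac52uu_x^2\big),\\
\tfrac53\p_x^2(p_{n-3}u^3)
&=p_{n-3}(5u^2u_{xx}+10uu_x^2)+\tfrac{35}3p_{n-4}u^3u_x,
\end{align*}
where $q_x=uu_{xxx}+2u_xu_{xx}$. The first line minus the other two equals
\[
\tfrac52p_{n-3}uu_x^2-\tfrac53p_{n-4}u^3u_x
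=\tfrac52p_{n-3}uu_x^2-\tfrac5{12}\p_x(p_{n-4}u^4).
\]
For the third order part of $A$, we have
\[
\p_x^3p_n-p_{n-1}\p_x^3U=3p_{n-2}uu_x+p_{n-3}u^3
=\tfrac32\p_x(p_{n-2}u^2)-\tfrac12p_{n-3}u^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_NF}]
Put $F_B(u):=B(u,u)$. We have $U\in H^{s+1}$, which is an algebra, and
\[
F_n'(u)h=\p_x^{2-n}(p_{n-1}\p_x^{-1}h),\qquad F_B'(u)h=2B(u,h).
\]
By Lemma~\ref{lem_prod} and \eqref{B}, assertion (i) holds for each of
$F_2,F_3,F_4,F_B$, and so for $F$.

Let $E$ be one of these five maps, and put $[A,E](u):=AE(u)-E'(u)Au$ for
smooth $u$. Then $[A,F_n](u)$ is obtained by applying $\p_x^{2-n}$ to
\eqref{chain}. By Lemma~\ref{lem_prod}, the terms on the right of
\eqref{chain} are polynomial maps on $H^s_0$: the first takes values in
$H^{s-3}$, the next two in $H^{s-2}$, and those on the second line in
$H^{s-1}$. For $k=k_1+k_2$ we have
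$k^5-k_1^5-k_2^5=5kk_1k_2(k_1^2+k_1k_2+k_2^2)$ and
$k^3-k_1^3-k_2^3=3kk_1k_2$, so
\begin{equation}\label{AB}
[A,F_B](u)=-5\p_x(u_x^2)+3\be\mu\,\p_xB(u_x,u_x).
\end{equation}
Here $B(u_x,u_x)\in H^s$ because $|k_1k_2b|\le1$. Thus in every case $[A,E]$
extends to a polynomial map $H^s_0\to H^{s-3}$. Moreover,
\begin{equation}\label{DE}
DE(u)=E'(u)Du+[A,E](u)\qquad(u\in Z_0).
\end{equation}
Indeed, this is the ordinary chain rule for $P_{\le J}u$, and the right-hand
side converges in $C([-T,T]:H^{s-3})$ as $J\to\infty$, by (i) with $r=s-2$.
The choice $E=F_2=U^2/2$ proves (ii). The choice $E=F$ proves \eqref{NF}
with
\begin{equation}\label{defG}
G:=N+\mathcal LF,\qquad \mathcal LE(u):=E'(u)N(u)+[A,E](u).
\end{equation}

It remains to compute $G$. We write $\equiv$ for equality up to a polynomial
map $H^s_0\to H^s$. By (i) with $r=s$, we have $E'(u)\p_xR\equiv0$. Since
$\p_x^{-1}\p_xf=f-\widehat f(0)$, it follows that
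\[
F_n'(u)N(u)\equiv-\p_x^{2-n}(p_{n-1}Q),\qquad
F_B'(u)N(u)\equiv-2B(u,\p_xQ),
\]
and $\p_x^{-2}(p_3Q)\equiv0$. We insert \eqref{Q} and add $[A,F_n]$ or
$[A,F_B]$. Using the regularity of the terms of \eqref{chain} noted above,
we obtain
\begin{align*}
N&=-5c\,\p_xq-a\p_x(u_x^2)-\p_xR,\\
\mathcal LF_2&\equiv5\p_xq-5c\,Uq-aUu_x^2+\tfrac32\be\mu\,\p_x(u^2),\\
\mathcal LF_3&\equiv5Uq-5c\,\p_x^{-1}(p_2q)+\tfrac53\p_x(u^3)
   +\tfrac12\p_x^{-1}\big((5u-aU^2)u_x^2\big),\\
\mathcal LF_4&\equiv5\p_x^{-1}(p_2q),\\
\mathcal LF_B&\equiv-5\p_x(u_x^2)+3\be\mu\,\p_xB(u_x,u_x)\\
&\qquad-\be B\big(u,\p_x^3(u^2)\big)-2(\al-\be)B\big(u,\p_x(u_x^2)\big).
\end{align*}
Add these five formulas with the weights $1,c,c^2,c^3,-a/5$. All terms
containing $q$ cancel, and so do the two multiples of $\p_x(u_x^2)$. Since
$\be=5c$ and $\frac53c^2-10\ga=-\ka/3$, what is left is $G_1+G_2+G_3+G_4$.
\end{proof}

\section{cancellation properties}\label{sec_canc}

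The terms $G_1,\dots,G_4$ still lose derivatives. We show that they belong
to one class of trilinear operators, which have no loss on the resonant set
$\Pi=0$.

\begin{defn}
A multiplier $m$ on $\Z^3$ is \emph{admissible} if
\begin{align}
&|m|\lesssim\km+\frac{|k_2k_3|}{\min\{\LR{k},\LR{k_1}\}}
\quad\text{on }\Z^3,\label{A1}\\
&|m|\lesssim\LR{j}^2\quad\text{if $(k_1,k_2,k_3)$ is a permutation of
$(k,j,-j)$}.\label{A2}
\end{align}
\end{defn}

\begin{prop}\label{prop_canc}
Each of $G_1,\dots,G_4$ is a finite sum of terms $\La(m;f,u,u)$ with $m$
admissible and $f\in\{1,u,U^2\}$.
\end{prop}

\begin{proof}
We omit constant factors and recall that $\widehat u(0)=0$.

(i) We have $G_1=\La(m;1,u,u)$, where $|m|\lesssim|k|$ and $m$ is supported
in $\{k_1=0,\ k_2k_3\ne0\}$. On this set $\Pi=k_2k_3k$, so $m=0$ whenever
$\Pi=0$.

(ii) For $G_2$ we take $f=u$ and $m=k(1-\nu)$, where $\nu$ is the number of
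zeros among $k_{1,2},k_{2,3},k_{1,3}$. Then \eqref{A1} is clear. If $\nu=1$,
then $m=0$, and if $\nu\ge2$, then $|k|=|j|$. This gives \eqref{A2}.

(iii) For the terms of $G_3$ we take $f=u$ or $f=U^2$. By \eqref{b}, all
their multipliers satisfy $|m|\lesssim|k_2k_3|/\LR{k}$, which gives
\eqref{A1}. On the resonant set, $|k_2k_3|$ equals $j^2$ or $|jk|$, which
gives \eqref{A2}.

(iv) For $G_4$ we take $f=u$, $m=0$ for $k_1=0$, and otherwise
\[
m=\frac{k_{2,3}^3}{k_1^2+k_1k_{2,3}+k_{2,3}^2}+\frac{k_2k_3}{k_1}.
\]
The first fraction equals
\[
k_{2,3}-k_1+\frac{k_1^3}{k_1^2+k_1k_{2,3}+k_{2,3}^2}=k+O(|k_1|),
\]
so \eqref{A1} holds. If $k_{1,2}=0$ or $k_{1,3}=0$, then $k_2k_3/k_1=-k$,
and hence $|m|\lesssim|k_1|=|j|$. If $k_{2,3}=0$, the first fraction
vanishes and $|m|\le j^2$.
\end{proof}

\section{main estimates}

Dispersion enters the estimates only through the next proposition.

\begin{prop}\label{prop_main}
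Let $m$ be admissible and $T\le(1+2|\be|\rho)^{-2}$. For $f_1,f_2,f_3\in Z$,
the function $I[\La(m;f_1,f_2,f_3)]$ belongs to $C([-T,T]:H^s)$, and
\begin{equation}\label{tri}
\big\|I[\La(m;f_1,f_2,f_3)]\big\|_{L^\infty_TH^s}
\lesssim T^{1/2}\prod_{l=1}^3\|f_l\|_Z .
\end{equation}
\end{prop}

\begin{cor}\label{cor_main}
Let $T$ be as above. If $u,v\in Z_0$ and $\|u\|_Z,\|v\|_Z\le K$, then
$I[G(u)]\in C([-T,T]:H^s)$ and
\[
\|I[G(u)-G(v)]\|_{L^\infty_TH^s}\le C(K)\,T^{1/2}\|u-v\|_Z .
\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
For $G_0$, integration in time gives a factor $T$. For $G_1,\dots,G_4$, use
Proposition~\ref{prop_canc}, trilinearity and \eqref{tri}. The first
argument $f$ is controlled by $\|1\|_Z=1$ and Proposition~\ref{prop_NF}~(ii).
\end{proof}

Proposition~\ref{prop_main} follows from two lemmas on the weight
\[
W:=\LR{k_1}\LR{k_2}\LR{k_3}\sum_{0\le i<j\le3}\frac1{1+|k_i|+|k_j|}
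\qquad(k_0=k).
\]
The first begins with a version of the usual alternative for the cubic
phase; compare \cite[Lemma 2.2]{KT} and \cite[Proposition 3.1]{Mc}.

\begin{lem}\label{lem_pw}
If $m$ satisfies \eqref{A1} and $\Pi\ne0$, then $\LR{k}|m|\lesssim|\Pi|+W$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{kmax}
\LR{k}\km\lesssim\km^2\lesssim|\Pi|+W .
\end{equation}
This claim is symmetric in $k_1,k_2,k_3$, so for its proof we may assume
$|k_1|\le|k_2|\le|k_3|$. Put $d:=|k_3|-|k_1|$. Then $|k_{1,3}|\ge d$. Since
$k_{1,2}$ and $k_{2,3}$ are nonzero integers,
\[
2|k_{1,2}k_{2,3}|\ge|k_{1,2}|+|k_{2,3}|\ge|k_3-k_1|\ge d .
\]
Thus $d^2\le2|\Pi|$. The term $(i,j)=(1,2)$ of $W$ shows that
$|k_1k_3|\lesssim W$, and \eqref{kmax} follows from
$k_3^2\le d^2+2|k_1k_3|$.

It remains to bound $V:=\LR{k}|k_2k_3|/\min\{\LR{k},\LR{k_1}\}$.
If $|k|\le2|k_1|$, then $V\lesssim|k_2k_3|\lesssim W$ by the term
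$(i,j)=(0,1)$. If $\min\{|k_2|,|k_3|\}\le2|k_1|$ and $|k|>2|k_1|$, then
$V\lesssim\LR{k}\km$ and \eqref{kmax} applies. Otherwise $|k|$, $|k_2|$ and
$|k_3|$ all exceed $2|k_1|$, and
\[
|\Pi|=|(k_2+k_1)(k-k_1)(k_3+k_1)|\ge\tfrac18|kk_2k_3|\gtrsim V .\qedhere
\]
\end{proof}

\begin{lem}\label{lem_bdd}
Suppose that $\LR{k}|m|\lesssim W$, or that $m$ is supported in $\{\Pi=0\}$
and satisfies \eqref{A2}. Then
$\|\La(m;f_1,f_2,f_3)\|_{H^s}\lesssim\prod_{l=1}^3\|f_l\|_{H^s}$.
\end{lem}

\begin{proof}
Consider the first case. Since
$\LR{k}^{s-1}\lesssim\prod_{l=1}^3\LR{k_l}^{s-1}$, by duality it suffices to
show that
\[
\sum_{k_0=k_1+k_2+k_3}
\frac{z_0(k_0)z_1(k_1)z_2(k_2)z_3(k_3)}{1+|k_i|+|k_j|}
\lesssim\prod_{l=0}^3\|z_l\|_{l^2}
\]
for $z_l\ge0$ and $i<j$. Fix $k_i,k_j$ and apply the Schwarz inequality to
the other two factors. What remains is Hilbert's inequality
\cite[Chapter IX]{HLP}:
\[
\sum_{k_i,k_j\in\Z}\frac{z_i(k_i)z_j(k_j)}{1+|k_i|+|k_j|}
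\lesssim\|z_i\|_{l^2}\|z_j\|_{l^2}.
\]
In the second case, the Schwarz inequality in the variable $j$ of \eqref{A2}
bounds the $k$-th Fourier coefficient of $\La(m;f_1,f_2,f_3)$ by
$C\sum_{l=1}^3|\widehat f_l(k)|\prod_{n\ne l}\|f_n\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Since $|m|\lesssim\km^2$, Lemma~\ref{lem_prod} shows that $\La(m;\cdot)$ is
bounded from $(H^s)^3$ to $H^{s-2}$. By density in $Z$, we may therefore
assume that $f_1,f_2,f_3$ have finitely many Fourier modes. Put
\[
M:=T^{-1/4},\qquad \Omega:=\{\km>M,\ |\Pi|>W\}.
\]
The complement of $\Omega$ is covered by the sets $\{\km\le M\}$,
$\{\Pi=0\}$ and $\{0<|\Pi|\le W\}$. On the first, $|m|\lesssim M^2$ and
Lemma~\ref{lem_prod} applies. On the other two, Lemmas~\ref{lem_pw} and
\ref{lem_bdd} apply. Hence $m1_{\Omega^c}$ contributes at most
$CTM^2\prod_l\|f_l\|_Z$ to \eqref{tri}.

On $\Omega$ we differentiate by parts. Put $\sigma:=m/(i\Phi)$ on $\Omega$
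and $\sigma:=0$ elsewhere. Since $M^2\ge1+2|\be\mu|$, Lemmas~\ref{lem_phase}
and \ref{lem_pw} give $|\sigma|\lesssim\LR{k}^{-1}\km^{-2}$ on $\Omega$. In
particular,
\[
|\sigma|\lesssim M^{-2},\qquad
|\sigma|\lesssim\LR{k}^{-2}\LR{k_l}^{-1}\quad(l=1,2,3).
\]
By the first bound and Lemma~\ref{lem_prod}, the operator
$\La(\sigma;\cdot):(H^s)^3\to H^s$ has norm at most $CM^{-2}$. By the second
bound and the same lemma with $r=s-2$, it is bounded into $H^s$ when any one
argument lies in $H^{s-3}$ and the other two lie in $H^s$. Since the symbol
of $A$ is $i(k^5-\be\mu k^3)$, we have
\begin{align*}
\La(m1_\Omega;f_1,f_2,f_3)
={}&D\La(\sigma;f_1,f_2,f_3)-\La(\sigma;Df_1,f_2,f_3)\\
&-\La(\sigma;f_1,Df_2,f_3)-\La(\sigma;f_1,f_2,Df_3).
\end{align*}
By \eqref{duh}, $m1_\Omega$ contributes at most
$C(M^{-2}+T)\prod_l\|f_l\|_Z$. As $TM^2=M^{-2}=T^{1/2}$, we obtain
\eqref{tri}.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

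We first justify the passage to \eqref{red}. Let $\mu:=\widehat\vp(0)$ and
$\psi:=\vp-\mu$, so that $|\mu|\le\rho$ and $\|\psi\|_{H^s}\le\rho$. Every
solution of \eqref{eq}--\eqref{ini} has mean $\mu$ at all times. Given a
real-valued $u\in C([-T,T]:H^s)$ with mean $\mu$, put
\[
w(t,x):=u(t,x+\theta(t))-\mu,\qquad
\theta(t):=30\ga\mu^2t+\ka\int_0^t\|u(t')-\mu\|_{L^2}^2\,dt' .
\]
Since $\|u(t)-\mu\|_{L^2}=\|w(t)\|_{L^2}$, we can recover $\theta$ from
$(\mu,w)$. Hence $u\mapsto w$ is a bijection onto $C([-T,T]:H^s_0)$.
Differentiating $\widehat w(t,k)=e^{ik\theta(t)}\widehat u(t,k)$ for
$k\ne0$, we see that $u$ solves \eqref{eq}--\eqref{ini} if and only if $w$
solves \eqref{red}. Moreover, the map
$(\mu,w)\mapsto u=\mu+w(t,x-\theta(t))$ is continuous into $C([-T,T]:H^s)$.
Indeed, $\theta\in C([-T,T])$ depends continuously on $(\mu,w)$, translations
form a strongly continuous group of isometries of $H^s$, and the range of
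$w$ is compact. Theorem~\ref{thm_main} is thus a consequence of the
following proposition.

\begin{prop}\label{prop_LWP}
There is $T=T(\rho)>0$ such that \eqref{red} has a solution
$u\in C([-T,T]:H^s_0)$ whenever $|\mu|\le\rho$, $\psi\in H^s_0$ and
$\|\psi\|_{H^s}\le\rho$. It is unique in this space and depends continuously
on $(\mu,\psi)$.
\end{prop}

\begin{proof}
(I) \emph{The contraction.} We choose three constants $\de$, $L$, $T$ in this
order, all independent of $(\mu,\psi)$. Let $\mathcal O$ be the closed ball
of radius $4\rho$ in $H^s_0$. Fix $\de\in(0,1]$ such that
$\de N:\mathcal O\to H^{s-3}$ has Lipschitz constant at most $1/4$, and put
\[
\|u\|_*:=\|u\|_{L^\infty_TH^s}+\de\|Du\|_{L^\infty_TH^{s-3}},\qquad
\mathcal B:=\{u\in Z_0:\|u\|_*\le4\rho\}.
\]
For $L\ge1$ and $u\in\mathcal B$, define
\[
\Gamma u:=S_\mu(t)\big(\psi+P_{>L}F(\psi)\big)-P_{>L}F(u)
+I\big[P_{\le L}N(u)+P_{>L}G(u)\big].
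\]
This function is real-valued and has mean zero. By \eqref{NF}, we have
$DF(u)=G(u)-N(u)+F'(u)(Du-N(u))$, and therefore
\begin{equation}\label{DG}
D\Gamma u=N(u)-P_{>L}F'(u)\big(Du-N(u)\big).
\end{equation}
By Proposition~\ref{prop_NF}~(i), both $F$ and $F'(u)$ gain one derivative,
so $P_{>L}$ produces a factor $L^{-1}$ in front of them. Together with
Corollary~\ref{cor_main} for $K=4\rho/\de$, this shows that $\Gamma u\in Z_0$
and that, for $u,v\in\mathcal B$,
\begin{align*}
\|\Gamma u-\Gamma v\|_{L^\infty_TH^s}
&\le C(L^{-1}+TL^3+T^{1/2})\|u-v\|_*,\\
\de\|D(\Gamma u-\Gamma v)\|_{L^\infty_TH^{s-3}}
&\le\big(\tfrac14+CL^{-1}\big)\|u-v\|_* .
\end{align*}
Take $L$ so large that $CL^{-1}\le1/16$ and
\begin{equation}\label{small}
\begin{split}
&\|P_{>L}(F(f)-F(g))\|_{H^s}\le\tfrac12\|f-g\|_{H^s},\\
&\|P_{>L}F'(f)h\|_{H^{s-3}}\le\tfrac12\|h\|_{H^{s-3}}
\end{split}
\end{equation}
for $f,g\in\mathcal O$ and $h\in H^{s-3}_0$. Then take
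$T(\rho)\le(1+2|\be|\rho)^{-2}$ such that $C(TL^3+T^{1/2})\le1/8$ for
$T\le T(\rho)$. For these $T$, the map $\Gamma$ has Lipschitz constant at
most $1/2$, and $\|\Gamma0\|_*\le2\rho$ by \eqref{small}. Hence $\Gamma$ maps
$\mathcal B$ into itself and has exactly one fixed point $u$ there.

(II) \emph{Existence.} By \eqref{DG}, the error $h:=Du-N(u)$ of the fixed
point satisfies $h=-P_{>L}F'(u)h$. At $t=0$ we have
$u(0)-\psi=P_{>L}(F(\psi)-F(u(0)))$. Now \eqref{small} gives $h=0$ and
$u(0)=\psi$, so $u$ solves \eqref{red}.

(III) \emph{Uniqueness.} Let $u_1,u_2\in C([-T_1,T_1]:H^s_0)$ solve
\eqref{red}, where $T_1>0$ is arbitrary. We apply (I) with $\rho$ enlarged so
that it bounds both solutions in $H^s$, and with $T=\min\{T_1,T(\rho)\}$.
Since $Du_j=N(u_j)$, we have $u_j\in Z_0$ and $\|u_j\|_*\le5\rho/4$, so
$u_j\in\mathcal B$. By \eqref{DG}, $D\Gamma u_j=Du_j$, and clearly
$(\Gamma u_j)(0)=\psi$. Thus $\Gamma u_j=u_j$ by \eqref{duh}, and $u_1=u_2$
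on $[-T,T]$. As the equation is autonomous, the same argument shows that the
closed subset of $(-T_1,T_1)$ on which $u_1=u_2$ is also open. Hence
$u_1=u_2$ on $[-T_1,T_1]$.

(IV) \emph{Continuity.} We pass to the variable $v=S_\mu(-t)u\in Y$. Then
the norm $\|\cdot\|_*$ and the ball $\mathcal B$ no longer depend on $\mu$,
and $\Gamma$ becomes a family $\Gamma_{\mu,\psi}$ of $\frac12$-contractions
of one ball.

For fixed $v$ in this ball, the map $(\mu,\psi)\mapsto\Gamma_{\mu,\psi}v\in Y$
is continuous. To see this, note that $\psi$ enters only through the summand
$\psi+P_{>L}F(\psi)$, which is continuous in $\psi$. Suppose first that $v$
has finitely many Fourier modes. By \eqref{defG}, the other summands then
have modes in a finite set independent of $\mu$, and their coefficients
depend continuously on $\mu$ in $C^1([-T,T])$. For general $v$, the
truncations $P_{\le J}v$ stay in the ball, and
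$\Gamma_{\mu,\psi}P_{\le J}v\to\Gamma_{\mu,\psi}v$ uniformly in $(\mu,\psi)$
by the contraction property.

Now let $(\mu_n,\psi_n)\to(\mu,\psi)$, and let $v_n$ and $v$ be the
corresponding fixed points. Then
\[
\|v_n-v\|_*\le2\,\|\Gamma_{\mu_n,\psi_n}v-\Gamma_{\mu,\psi}v\|_*\to0 .
\]
Finally, $S_{\mu_n}(t)v\to S_\mu(t)v$ in $C([-T,T]:H^s)$, again by truncating
$v$. Therefore the solutions $S_{\mu_n}(t)v_n$ converge to $S_\mu(t)v$ in
$C([-T,T]:H^s)$.
\end{proof}

\end{document}
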